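# Rigorous Bounds on the Irreversibility of Granulation of Bose-Einstein Condensates under Feshbach Resonance Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granulation, the break-up of a quasi-one-dimensional condensate into random grains under a modulated interaction, is observed to outlast the modulation. We derive its persistence from the $N$-boson Schrödinger equation with a harmonic trap and contact interactions, without truncation and with constants independent of $N$. The controlling quantity is the shot-to-shot spread of the absorbed energy per particle. Given such a spread, the single-shot images remain irreproducible at all later times, and the depletion stays above a multiple of $t^{-2}$, up to a term $1/N$. A fluctuating image contrast at the end of the drive guarantees the spread for all holding couplings away from one exceptional value. The main tool is an exact Newton equation for a momentum dressed with particle exchanges, which rules out a fast cascade of energy to high trap levels.

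---

*Introduction.* Classical grains keep their arrangement because friction removes energy. An isolated quantum gas has no such mechanism, and yet it can form long-lived grains. Granular states of trapped Bose-Einstein condensates (BECs) were studied at the mean-field level in Ref. [1]. Nguyen *et al.* [2] produced them by modulating the scattering length of lithium-7. The grains differ from shot to shot and survive after the modulation ends; see Ref. [3] for a recent review.

Lode *et al.* [4] argued that granulation is irreversible because exponentially many terms contribute to the many-body phase. They supported this with two-orbital simulations over a hold time of 250 ms. Their argument provides no inequality and no time scale. There is also a real obstacle to a proof. The gas could hand its excess energy to a few fast atoms while all the others recondense, and energy conservation does not forbid this.

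The results known to us do not remove this obstacle. Dynamical instabilities are expected to deplete a condensate in a time of order $\ln N$ [5,6], but this concerns the onset. The quantitative mean-field theorem for contact interactions [7] treats the untrapped gas at constant coupling, and its error grows exponentially in time. Slow relaxation in a trap has been studied numerically and through approximately conserved charges [8–10]. Polynomial bounds on the transfer of energy to high trap levels are known for the Gross-Pitaevskii (GP) equation [11], which cannot describe a fragmented state.

In this Letter, we prove irreversibility bounds for the full many-body model of Ref. [4]. They rest on two facts. *One*, the distribution of the absorbed energy is frozen once the drive stops, and a single condensate can have a broad energy distribution only if some energy sits in very high trap levels. *Two*, energy reaches such levels at most algebraically fast, uniformly in $N$. Complete proofs are in the Supplemental Material (SM).

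*Setup.* We consider $N\ge2$ bosons, in units $\hbar=m=\omega_z=1$, with

$$H(t)=\sum_{j=1}^N h_j+\frac{\lambda(t)}{N-1}\sum_{i<j}\delta(z_i-z_j),\qquad h=\tfrac12(p^2+z^2). \tag{1}$$

The state $\Psi(t)$ starts as the ground state of $H(0)$. The coupling $\lambda(t)\ge0$ is piecewise continuously differentiable, with finitely many jumps, and equals a holding value $\lambda_h$ for $t\ge t_m$. This includes the Feshbach protocol of Ref. [4] at any frequency and duration. The protocol enters our bounds through any number

$$\Lambda\ \ge\ 1+\lambda(0)+\int|d\lambda| , \tag{2}$$

where the total variation includes the jumps. For a periodic drive, $\Lambda$ grows linearly with the number of cycles. Throughout, $c$ and $C$ denote positive numerical constants, independent of $N$, $t$ and the protocol.

Let $\gamma(t)$ be the one-body density matrix with unit trace, and let $n_1\ge n_2\ge\dots$ be its eigenvalues. From a single shot $(z_1,\dots,z_N)$ one obtains the mean square radius and the contrast at resolution $\ell$,

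$$\mathcal R=\frac1N\sum_j z_j^2,\qquad \mathcal C_\ell=\frac1{N(N-1)}\sum_{i\ne j}w_\ell(z_i-z_j), \tag{3}$$

with $w_\ell(r)=\ell^{-1}\max(0,1-|r|/\ell)$. The contrast is the integrated square of the normalized image, smoothed over a width $\ell$, with the shot noise removed.

Let $\mathcal H=H/N$. During the hold we define the energy spread $\sigma\ge0$ by

$$\sigma^2=\langle\mathcal H\rangle-\langle\mathcal H^{-1}\rangle^{-1}. \tag{4}$$

This is the gap between the arithmetic and harmonic means of the energy per particle. It is conserved for $t\ge t_m$ and vanishes only if the energy is sharp. For a narrow distribution it is approximately the variance divided by the mean. Unlike the variance, it stays finite after a jump of $\lambda$.

*Results.* Our first statement holds for every protocol.

**(A) There is no fast cascade.** *For all $t\ge0$ and $\kappa>0$, the energy per particle in trap levels above $\kappa^2/2$ satisfies*

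$$\operatorname{Tr}\big[\gamma(t)\,h\,\mathbb 1(2h\ge\kappa^2)\big]\le C\Big(\frac{\Lambda^3}{\kappa}+\frac{\Lambda^4t^2}{\kappa^2}\Big). \tag{5}$$

Thus the shortest length scale that carries a fixed amount of energy per particle shrinks no faster than $1/t$.

The reason is a remnant of integrability. Let $s_{ij}$ exchange particles $i$ and $j$, and define

$$\Pi=p_1+\lambda(t)S,\qquad S=\frac{i}{2(N-1)}\sum_{l=2}^N\operatorname{sgn}(z_1-z_l)\,s_{1l}. \tag{6}$$

The operator $S$ is self-adjoint, and $\|S\|\le\frac12$ for every $N$. This dressed momentum is due to Polychronakos [12], who used it for the untrapped gas. In the trap, and with a time-dependent coupling, it obeys the exact Heisenberg equations

$$\dot z_1=\Pi-\lambda S,\qquad \dot\Pi=-z_1+\dot\lambda S \tag{7}$$

(SM Sec. S2). The singular collision force has disappeared. What remains is an oscillator with bounded forcing, from which we obtain (A) in SM Sec. S3.

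**(B) Fragmentation persists.** *For all $t\ge t_m$,*

$$1-n_1(t)\ \ge\ \frac{c\,\sigma^6}{\Lambda^6(\Lambda^2+\sigma t)^2}-\frac1N,\qquad n_2(t)\ge\frac{[1-n_1(t)]^2}{2\Lambda^2}. \tag{8}$$

*Moreover, let $u$ be a normalized orbital whose GP energy $\mathcal E[u]=\langle u,hu\rangle+\frac{\lambda_h}2\int|u|^4$ lies below $\langle\mathcal H\rangle$ by $\Delta>0$. Then the first inequality also holds for $1-\langle u,\gamma(t)u\rangle$, with $\Delta/\Lambda$ in place of $\sigma$.*

Equation (8) limits recondensation into *any* orbital, including a moving or excited one. It holds at every instant, so it also limits brief revivals. Suppose that $\sigma$ is of order one and $\Lambda$ is of order $\ln N$, as the expected onset time suggests. A return to a condensate with a bounded number of excited atoms then takes a time at least of order $\sqrt N/\ln^3N$.

The last part of (B) needs no energy spread. Any absorbed energy delays the return to the GP ground state in the same way. The proof is in SM Sec. S4.

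**(C) Single shots never become reproducible.** *Let $\sigma>0$, $T\ge4\Lambda/\sigma$ and $\ell\le c\sigma^2/\Lambda^4$. For every $t\ge t_m$,*

$$\frac1T\int_t^{t+T}\operatorname{std}_{t'}\!\Big(\mathcal R+\frac{\lambda_h}4\,\mathcal C_\ell\Big)\,dt'\ \ge\ \frac\sigma3 , \tag{9}$$

*where $\operatorname{std}_{t'}$ is the shot-to-shot standard deviation in $\Psi(t')$.*

This bound decays neither with $t$ nor with $N$. In a GP product state with a smooth, localized orbital, the same standard deviation is $O(N^{-1/2})$. The proof (SM Sec. S5) uses the virial theorem as an operator identity. It is in the spirit of Mazur's observation that conserved quantities protect fluctuations [13].

It remains to connect $\sigma$ with the images. We quantify granulation at the end of the drive by the fluctuation of the contrast,

$$\xi^2=\min_{m\in\mathbb R}\big\langle\min\{1,(\mathcal C_\ell-m)^2\}\big\rangle_{t_m}. \tag{10}$$

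**(D) Granulation produces an energy spread.** *Suppose that $N^{-1/2}\le\ell\le c\,\xi^4/\Lambda^3$. There is a real number $\lambda_*$, determined by $\Psi(t_m)$ and $\ell$, with the following property. If the coupling is switched at $t_m$ to any $\lambda_h\ge0$ compatible with Eq. (2), then*

$$\sigma\ \ge\ c\,\xi^2\,|\lambda_h-\lambda_*|/\Lambda . \tag{11}$$

The upper limit on $\ell$ says that the images resolve the grains. The proof is in SM Sec. S6. Together, (B)–(D) show that a state whose contrast fluctuates from shot to shot is irreversible in the sense of Eqs. (8) and (9), for all holding values away from $\lambda_*$.

*Conclusions.* We have replaced the phase-counting argument of Ref. [4] by a measurable criterion and by inequalities for the exact trapped dynamics. The inequalities are uniform in $N$ and reach far beyond the logarithmic time scale of mean-field estimates.

The results have limits. We have not proved that a given sinusoidal drive produces a macroscopic $\xi$ or $\sigma$, nor computed the threshold frequency. That granulation has occurred is our hypothesis. The powers of $\Lambda$ are not optimized, and the first bound in Eq. (8) is numerically void for the parameters simulated in Ref. [4]; its content is the dependence on $t$ and $N$. Equation (9) does not say whether the late fluctuations reside in the grains or in the size of the cloud. Whether the exponent $2$ in Eq. (8) is optimal, and whether the bulk eventually recondenses, remain open.

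---

# Supplemental Material

Section S1 collects elementary estimates, and Sec. S2 derives Eq. (7). Statements (A)–(D) are proved in Secs. S3–S6. We write $X\lesssim Y$ for $X\le CY$. An overbar denotes the average of a one- or two-body operator over all particles or pairs.

## S1. Elementary estimates

### Domains

Let $\Sigma_1$ consist of the $\phi\in L^2(\mathbb R^N)$ with $z_1\phi,\,p_1\phi\in L^2$. Let $\Sigma$ consist of those for which this holds in every coordinate. We define $H(t)$ by its quadratic form on $\Sigma$, without imposing Bose symmetry, because $\Pi$ does not preserve that symmetry.

Wherever $\lambda$ is $C^1$, these forms are $C^1$ in time on a fixed domain. They therefore generate a unitary propagator $U(t)$ that maps $\Sigma$ continuously onto itself and solves the Schrödinger equation in the dual of $\Sigma$ [14]. At jumps of $\lambda$ the wavefunction is continuous.

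### Contact interaction

Write $\delta_{ij}=\delta(z_i-z_j)$ and $[\phi]=(\|\phi\|\,\|p_1\phi\|)^{1/2}$. The inequality $|f(y)|^2\le\|f\|\|f'\|$, applied in $z_1$, gives for $\phi,\psi\in\Sigma_1$

$$|\langle\phi,\delta_{1l}\psi\rangle|\le[\phi][\psi]. \tag{S1}$$

It also gives $\|\mathbb 1(|z_1-z_l|\le\ell)\phi\|\le\sqrt{2\ell}\,[\phi]$, and hence

$$\int_{|z_1-z_l|\le\ell}|\partial_1(\phi^*\psi)|\le\sqrt{2\ell}\,\big(\|p_1\phi\|[\psi]+[\phi]\|p_1\psi\|\big). \tag{S2}$$

Let $w$ have unit integral and support in $[-\ell,\ell]$. By the fundamental theorem of calculus, $|\langle\phi,(w(z_1-z_l)-\delta_{1l})\psi\rangle|$ is at most $\|w\|_{L^1}$ times the left side of (S2). A similar smoothing is used in Ref. [7].

### Energy

Let $e=\langle\mathcal H\rangle$. We have $de=\frac12\langle\delta_{12}\rangle\,d\lambda$, and (S1) gives $\langle\delta_{12}\rangle\le\sqrt{2e}$. Thus $|d\sqrt{2e}|\le|d\lambda|/2$, including across jumps. A Gaussian trial state gives $2e(0)\le1+\lambda(0)$. Therefore, at all times,

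$$\|z_1\Psi\|^2+\|p_1\Psi\|^2\le2e\le\Lambda^2 . \tag{S3}$$

### Energy spread

Call $\phi$ a *test function* if it is symmetric and $\langle\phi,\mathcal H\phi\rangle=1$. Then $\|\phi\|^2\le\|z_1\phi\|^2+\|p_1\phi\|^2\le2$. For symmetric $\psi$, put

$$\|\psi\|_*=\|\mathcal H^{-1/2}\psi\|=\sup_{\phi\ \rm test}|\langle\phi,\psi\rangle| .$$

Since $\|(\mathcal H-a)\Psi\|_*^2=\langle\mathcal H\rangle-2a+a^2\langle\mathcal H^{-1}\rangle$, we have

$$\sigma=\min_{a\in\mathbb R}\|(\mathcal H-a)\Psi\|_*\le\Lambda . \tag{S4}$$

Finally, (S2) and (S3) give

$$\lambda_h\,\|(\bar\delta-\mathcal C_\ell)\Psi\|_*\lesssim\Lambda^2\sqrt\ell . \tag{S5}$$

## S2. Equations of motion of the dressed momentum

In this section $N$ is fixed, $\lambda$ is $C^1$, and constants may depend on $N$ and on the time interval. The resulting identities are exact.

### Regularization

Let $d(r)=\epsilon^{-1}d_1(r/\epsilon)$, where $d_1\ge0$ is smooth and even, has unit integral, and is supported in $[-1,1]$. Put $f(r)=2\int_0^r d$, so that $f=\operatorname{sgn}$ outside $[-\epsilon,\epsilon]$. Write $d_{ij}=d(z_i-z_j)$, $f_{ij}=f(z_i-z_j)$ and $g=\lambda/(N-1)$. Define

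$$W_\epsilon=\sum_{i<j}d_{ij}s_{ij},\qquad H_\epsilon=\sum_jh_j+gW_\epsilon,\qquad \Pi_\epsilon=p_1+\frac{ig}2\sum_{l\ge2}f_{1l}s_{1l}.$$

The operator $W_\epsilon$ is bounded and commutes with all permutations. The propagator $U_\epsilon$ preserves Schwartz space, where the following computations take place.

With $q=(p_1-p_l)/2$ we have $s_{1l}q=-qs_{1l}$, and therefore

$$\Big[\tfrac12\sum_jp_j^2,\ f_{1l}s_{1l}\Big]=-2i\{q,d_{1l}\}s_{1l},\qquad [d_{1l}s_{1l},p_1]=-\{q,d_{1l}\}s_{1l}.$$

The terms of first order in $g$ thus cancel in $[H_\epsilon,\Pi_\epsilon]$. The trap commutes with $f_{1l}s_{1l}$, so

$$i[H_\epsilon,\Pi_\epsilon]=-z_1-\frac{g^2}2\sum_l[W_\epsilon,f_{1l}]\,s_{1l},$$

$$i[H_\epsilon,z_1]=p_1-ig\sum_l(z_1-z_l)\,d_{1l}s_{1l}. \tag{S6}$$

### The remainders vanish

Both sums in (S6) are $O(\sqrt\epsilon)$ as forms on $\Sigma$. For the second sum this follows from $|z_1-z_l|\le\epsilon$ and the trace bound behind (S1). In the first sum only two kinds of pair contribute.

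The pair $\{1,l\}$ gives $-2d_{1l}f_{1l}=\frac12\partial_1(1-f_{1l}^2)$. The function $1-f^2$ is bounded by one and supported in $[-\epsilon,\epsilon]$. Integration by parts and (S2) give the claim.

A pair containing a third particle $k$ gives $d_{1k}(f_{kl}-f_{1l})$ or $d_{lk}(f_{1k}-f_{1l})$, times a permutation. These functions are $O(1/\epsilon)$. They vanish outside the set $G$ where $z_k$ and $z_l$ both lie within $3\epsilon$ of $z_1$. Hölder's inequality in $(z_k,z_l)$ and the embedding $H^1(\mathbb R^2)\subset L^8(\mathbb R^2)$ give $\|\mathbb 1_G\phi\|^2=O(\epsilon^{3/2})\|\phi\|_\Sigma^2$. These terms are therefore also $O(\sqrt\epsilon)$.

### The limit

By the trace bound, $W_\epsilon$ is form bounded by $\sum_jh_j$ with arbitrarily small relative bound, uniformly in $\epsilon$. Gronwall's inequality for $\langle H_\epsilon\rangle$ then bounds $U_\epsilon$ on $\Sigma$, uniformly in $\epsilon$.

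By (S2) and $\delta_{ij}s_{ij}=\delta_{ij}$, the form $H_\epsilon-H$ is $O(\sqrt\epsilon)$ on $\Sigma$. Duhamel's formula gives $U_\epsilon\to U$ weakly in $L^2$. By unitarity the convergence is strong in $L^2$, and by the uniform bound it is weak in $\Sigma$. Also $f_{1l}\to\operatorname{sgn}(z_1-z_l)$ strongly as a multiplication operator.

The time-integrated Heisenberg equations, including the explicit derivative $\partial_t\Pi_\epsilon$, now pass to the limit between vectors of $\Sigma$. This proves Eq. (7).

With $\hat O=U^\dagger OU$, Eq. (7) reads

$$\frac d{dt}\Big[e^{\pm it}(\hat z_1\pm i\hat\Pi)\Big]=e^{\pm it}(\pm i\dot\lambda-\lambda)\hat S .$$

Hence $(\hat z_1,\hat\Pi)$ is a rotation of $(z_1,p_1)$ plus bounded operators that are Lipschitz in norm and strongly $C^1$. Since $\Sigma$ is dense in $\Sigma_1$, the propagator maps $\Sigma_1$ onto itself, and Eq. (7) holds on $\Sigma_1$.

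## S3. Energy in high trap levels

We estimate a smoothly truncated energy, an idea borrowed from the method of almost conserved quantities [15]. For $\kappa<\Lambda$, Eq. (5) follows from (S3). From now on let $\kappa\ge\Lambda$.

### The tail functional

For $0\le\mu\le\Lambda$, let $\Pi_\mu=p_1+\mu S$. Let $A_\mu$ be the positive operator with form $\|z_1\phi\|^2+\|\Pi_\mu\phi\|^2$ on $\Sigma_1$, so that $A_0=2h_1$. Define

$$\tau_\mu^2=\Big\langle\Psi,\frac{A_\mu^2}{A_\mu+\kappa^2}\Psi\Big\rangle,\qquad \chi=\frac{A_\mu}{A_\mu+\kappa^2}\Psi .$$

The left side of Eq. (5) is at most $\tau_0^2$. Dropping the index $\mu$, we have $\|z_1\chi\|^2+\|\Pi\chi\|^2+\kappa^2\|\chi\|^2=\tau^2$. Together with (S3), this gives

$$\|\chi\|\le\frac\tau\kappa,\qquad \|p_1\chi\|\le\frac{3\tau}2,\qquad [\chi]\lesssim\frac{\tau}{\sqrt\kappa},\qquad \tau\le\frac{3\Lambda}2 . \tag{S7}$$

We can write $\tau^2=A[\Psi,\Psi]-\kappa^2+\kappa^4\langle\Psi,(A+\kappa^2)^{-1}\Psi\rangle$, where $A[\cdot,\cdot]$ denotes the form. Suppose that this form varies at rate $\dot A$ while $\Psi$ is fixed. The resolvent identity then gives

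$$\frac{d\tau^2}{dt}=\dot A[\Psi,\Psi]-\dot A[\Psi-\chi,\Psi-\chi]=2\operatorname{Re}\dot A[\chi,\Psi]-\dot A[\chi,\chi]. \tag{S8}$$

By the last paragraph of Sec. S2, this applies to the time evolution in the Heisenberg picture.

Introduce the forms $X=\{z_1,S\}$ and $Y=\{\Pi_\mu,S\}$. A change of $\mu$ at fixed $\Psi$ has $\partial_\mu A=Y$. Along the evolution with $\mu=\lambda(t)$, Eq. (7) gives

$$\dot A=\dot\lambda\,Y-\lambda X . \tag{S9}$$

### Estimates of $X$ and $Y$

From $\|S\|\le\frac12$ and (S7),

$$|X[\chi,\chi]|+|Y[\chi,\chi]|\lesssim\tau^2/\kappa\lesssim\Lambda\tau/\kappa .$$

For the mixed terms we use the Bose symmetry of $\Psi$. It implies

$$S\Psi=i\Phi\Psi,\qquad \Phi=\frac1{2(N-1)}\sum_l\operatorname{sgn}(z_1-z_l),\qquad |\Phi|\le\tfrac12 .$$

Consequently $\|z_1S\Psi\|$ and $\|Sz_1\Psi\|$ are both at most $\Lambda/2$, and

$$|X[\chi,\Psi]|\le\Lambda\tau/\kappa .$$

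Next,

$$Y\Psi=i\Phi\,p_1\Psi+Sp_1\Psi+2\mu S^2\Psi+\frac1{N-1}\sum_l\delta_{1l}\Psi .$$

The first three terms have norm $\lesssim\Lambda$. For the last we use (S1), with $[\Psi]\le\sqrt\Lambda$. Since $\kappa\ge\Lambda$,

$$|Y[\chi,\Psi]|\lesssim\Lambda\tau/\kappa+\tau\sqrt{\Lambda/\kappa}\lesssim\tau\sqrt{\Lambda/\kappa}.$$

Inserting these bounds into (S8) and dividing by $\tau>0$ yields

$$|\partial_\mu\tau_\mu|\lesssim\sqrt{\Lambda/\kappa},\qquad \Big|\frac d{dt}\tau_{\lambda(t)}\Big|\lesssim|\dot\lambda|\sqrt{\Lambda/\kappa}+\frac{\Lambda^2}\kappa . \tag{S10}$$

Use the first inequality to pass from $\mu=0$ to $\lambda(0)$ initially, across each jump, and back to $\mu=0$ at time $t$. Use the second in between. The total variation of $\mu$ is at most $2\Lambda$, so

$$\tau_0(t)\le\tau_0(0)+C\big(\Lambda^{3/2}\kappa^{-1/2}+\Lambda^2t/\kappa\big). \tag{S11}$$

### The initial state

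Write $H(0)=h_1+W_1+H'$, where $W_1=g\sum_l\delta_{1l}$ and $H'$ acts on particles $2,\dots,N$. Let $E$ and $E'$ be the lowest eigenvalues of $H(0)$ and $H'$. The bosonic ground state is also the ground state without symmetry restriction. We may therefore use as a trial state the oscillator ground state in $z_1$ times the ground state of $H'$. This gives

$$E-E'\le\tfrac12+\lambda(0)\le\Lambda .$$

Take $\mu=0$ and pair $(H(0)-E)\Psi=0$ with $\chi$:

$$\tfrac12\tau_0^2+\langle\chi,(H'-E')\Psi\rangle=(E-E')\langle\chi,\Psi\rangle-\langle\chi,W_1\Psi\rangle .$$

The second term on the left is nonnegative, because $H'-E'\ge0$ commutes with $A_0$. By (S1) and (S7), the right side is $\lesssim\Lambda\tau_0/\kappa+\Lambda^{3/2}\tau_0/\sqrt\kappa$. Hence $\tau_0(0)\lesssim\Lambda^{3/2}\kappa^{-1/2}$. With (S11) we conclude that

$$\tau_0(t)\lesssim\Lambda^{3/2}\kappa^{-1/2}+\Lambda^2t/\kappa . \tag{S12}$$

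This proves (A). ∎

## S4. Persistence of fragmentation

Fix $t\ge t_m$ and a normalized orbital $u$ with $\langle u,hu\rangle\le\Lambda^2$. Put $P=|u\rangle\langle u|$, $Q=1-P$ and $\eta=1-\langle u,\gamma(t)u\rangle$.

### Bounded observables in a condensate

We use projectors as in Pickl's counting method [16]. For a bounded $k$-body operator $B$, with $k=1$ or $2$, we claim that

$$\big\|\big(\bar B-\langle u^{\otimes k},Bu^{\otimes k}\rangle\big)\Psi\big\|\lesssim\|B\|\sqrt{\eta+1/N}. \tag{S13}$$

Let $B'=B-\langle u^{\otimes k},Bu^{\otimes k}\rangle$ and $P^{(k)}=P^{\otimes k}$. Then

$$B'=B'(1-P^{(k)})+(1-P^{(k)})B'P^{(k)},\qquad \|(1-P^{(k)})\Psi\|^2\le k\eta .$$

The first term of $B'$ therefore obeys (S13). Let $Z$ be the particle average of the second term. Then $\|Z^\dagger\Psi\|\le\|B'\|\sqrt{k\eta}$.

Operators on disjoint sets of particles commute, and two $k$-sets overlap with probability at most $k^2/N$. Thus $\|[Z^\dagger,Z]\|\le2k^2\|B'\|^2/N$. The identity $\|Z\Psi\|^2=\|Z^\dagger\Psi\|^2+\langle[Z^\dagger,Z]\rangle$ completes the proof of (S13).

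### Splitting the energy

For $\kappa\ge\Lambda$ set

$$\ell=\frac1\kappa,\qquad b=\frac{2h\kappa^2}{2h+\kappa^2},\qquad \beta=\langle u,bu\rangle,\qquad \nu=\langle u^{\otimes2},w_\ell\,u^{\otimes2}\rangle .$$

With $a=\frac12(\beta+\lambda_h\nu)$,

$$2(\mathcal H-a)=\overline{(2h-b)}+\overline{(b-\beta)}+\lambda_h(\bar\delta-\mathcal C_\ell)+\lambda_h(\mathcal C_\ell-\nu).$$

We estimate each of the four terms between a test function $\phi$ and $\Psi$.

1. We have $0\le2h-b=4h^2/(2h+\kappa^2)\le2h$. By the Cauchy-Schwarz inequality, the first term is at most $\sqrt2\,\tau_0$.

2. Write $b-\beta=(b-\beta)Q+QbP$. From $b^2\le2h\kappa^2$ we get $\|b_1\phi\|\le\sqrt2\kappa$ and $\|QbP\|\le\|bu\|\le\sqrt2\kappa\Lambda$. Also $\beta\le2\Lambda^2\le2\Lambda\kappa$. The first piece is thus $\lesssim\Lambda\kappa\sqrt\eta$. By (S13), the second is $\lesssim\Lambda\kappa\sqrt{\eta+1/N}$.

3. By (S5), the third term is $\lesssim\Lambda^2\kappa^{-1/2}$.

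4. Since $\|w_\ell\|_\infty=\kappa$, (S13) bounds the fourth term by $C\Lambda\kappa\sqrt{\eta+1/N}$.

Together with (S12), these give

$$\|(\mathcal H-a)\Psi\|_*\lesssim\frac{\Lambda^2}{\sqrt\kappa}+\frac{\Lambda^2t}\kappa+\Lambda\kappa\sqrt{\eta+1/N}. \tag{S14}$$

Suppose that the left side is at least $\varsigma\in(0,\Lambda]$ for every $\kappa\ge\Lambda$. Choose $\kappa=K\Lambda^2(\Lambda^2+\varsigma t)/\varsigma^2$ with a numerical constant $K\ge1$, so that $\kappa\ge\Lambda$. The first two terms on the right are then at most $\varsigma/\sqrt K$ and $\varsigma/K$. For large $K$ they can be absorbed on the left, leaving

$$\eta+\frac1N\ \gtrsim\ \frac{\varsigma^2}{\Lambda^2\kappa^2}\ \gtrsim\ \frac{\varsigma^6}{\Lambda^6(\Lambda^2+\varsigma t)^2}. \tag{S15}$$

### Proof of (B)

If $\sigma=0$ or $n_1<\frac12$, the first inequality in Eq. (8) is trivial, because $\sigma\le\Lambda$ and $\Lambda\ge1$. Otherwise let $u$ be the leading natural orbital. Then $\gamma\ge P/2$, and (S3) gives $\langle u,hu\rangle\le\Lambda^2$. By (S4) we may take $\varsigma=\sigma$ in (S15).

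For the second inequality, let $\eta=1-n_1>0$. The variational principle gives $\sum_k(2k-1)n_k\le2\operatorname{Tr}\gamma h\le\Lambda^2$. With $J=\lceil\Lambda^2/\eta\rceil$, it follows that $\sum_{k>J}n_k\le\eta/2$. Hence $(J-1)n_2\ge\eta/2$, and so $n_2\ge\eta^2/(2\Lambda^2)$.

Finally, let $\mathcal E[u]=e-\Delta$. Then $\langle u,hu\rangle\le e\le\Lambda^2$. Moreover $a\le\mathcal E[u]$, because $b\le2h$ and, by Young's inequality, $\nu\le\int|u|^4$. Therefore

$$\Delta\le\langle\Psi,(\mathcal H-a)\Psi\rangle\le\Lambda\|(\mathcal H-a)\Psi\|_* ,$$

and (S15) applies with $\varsigma=\Delta/\Lambda$. ∎

## S5. Persistence of single-shot fluctuations

Let $D=\frac12\overline{\{z,p\}}$. On symmetric functions, during the hold,

$$i[H_\epsilon,D]=\overline{p^2}-\mathcal R+\tfrac12\lambda_h\,\overline{(-r\,d'(r))},$$

where $r$ is the separation of a pair. The kernel $-rd'(r)$ has unit integral, support in $[-\epsilon,\epsilon]$, and an $L^1$ norm independent of $\epsilon$. By (S2) it converges to $\delta$ as a form on $\Sigma$.

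At constant coupling, energy conservation upgrades the weak convergence of $U_\epsilon$ in $\Sigma$ to strong convergence. The integrated Heisenberg equation therefore passes to the limit. As an identity of forms, it reads

$$\mathcal H=\mathcal R+\tfrac14\lambda_h\,\bar\delta+\tfrac12\dot D . \tag{S16}$$

Let $\phi$ be a test function and $\phi_v=e^{-iHv}\phi$. Each $\phi_v$ is again a test function, and by (S3)

$$|\langle\phi_v,D\Psi\rangle|\le\tfrac12\big(\|z_1\phi_v\|\|p_1\Psi\|+\|p_1\phi_v\|\|z_1\Psi\|\big)\le\Lambda .$$

Put $\mathcal O=\mathcal R+\frac14\lambda_h\mathcal C_\ell$. Let $o(v)$ be its mean in $\Psi(t+v)$, and let $a=T^{-1}\int_0^To(v)\,dv$.

Both $\langle\phi_v,\mathcal H\Psi(t+v)\rangle$ and $\langle\phi_v,\Psi(t+v)\rangle$ are independent of $v$. Averaging (S16) over $0\le v\le T$ and using (S5) thus gives

$$|\langle\phi,(\mathcal H-a)\Psi(t)\rangle|\le\frac1T\int_0^T\big|\langle\phi_v,(\mathcal O-o(v))\Psi(t+v)\rangle\big|\,dv+\frac\Lambda T+C\Lambda^2\sqrt\ell .$$

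The integrand is at most $\sqrt2\operatorname{std}_{t+v}(\mathcal O)$. By (S4), the supremum of the left side over $\phi$ is at least $\sigma$. Under the hypotheses of (C), each of the last two terms is at most $\sigma/4$. The time-averaged standard deviation is therefore at least $\sigma/(2\sqrt2)>\sigma/3$. ∎

## S6. From contrast fluctuations to the energy spread

Let $\Psi=\Psi(t_m)$. Let $F$ be the function $\mathcal C_\ell-m$ clipped to the interval $[-1,1]$. By continuity we can choose $m$ so that $\langle F\rangle=0$. Then

$$\langle F\mathcal C_\ell\rangle=\langle F(\mathcal C_\ell-m)\rangle\ge\big\langle\min\{1,(\mathcal C_\ell-m)^2\}\big\rangle\ge\xi^2 .$$

Put $\phi=F\Psi$. Since $|\partial_1F|\le2/(N\ell^2)\le2$, we have

$$\|\phi\|\le1,\qquad \|z_1\phi\|\le\Lambda,\qquad \|p_1\phi\|\le3\Lambda .$$

By (S1), $\langle\phi,\mathcal H\phi\rangle\lesssim\Lambda^2$ for every admissible $\lambda_h$. By (S2) and the upper limit on $\ell$,

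$$\langle F\bar\delta\rangle\ge\xi^2-C\Lambda^{3/2}\sqrt\ell\ge\xi^2/2 .$$

Because $\langle F\rangle=0$, for every real $a$ we have

$$\operatorname{Re}\langle\phi,(\mathcal H-a)\Psi\rangle=\operatorname{Re}\langle\phi,h_1\Psi\rangle+\tfrac12\lambda_h\langle F\bar\delta\rangle=\tfrac12(\lambda_h-\lambda_*)\langle F\bar\delta\rangle .$$

The last equality defines $\lambda_*$, which is independent of $\lambda_h$ and $a$. The modulus of the left side is at most $C\Lambda\|(\mathcal H-a)\Psi\|_*$. Minimizing over $a$ and using (S4) proves Eq. (11). ∎
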